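\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\1}{\boldsymbol{1}}

\title{Minimal Surplus Information for Implementation:\\
A Short Proof without Roberts' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two main theorems of
Nakamura (2026). They characterize the \emph{efficient} and
\emph{individually rational} rules implementable in dominant strategies
with \emph{budget feasibility}, given bounds on maximal social surplus,
and with \emph{budget balancedness}, given its exact level. They also
show that neither kind of information can be coarsened. The original
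proof under \emph{budget balancedness} rests on Roberts' theorem and a
payoff equivalence theorem. We replace both with an elementary threshold
lemma and a comparison of three valuation profiles. The same lemma
yields the result under \emph{budget feasibility}.
\end{abstract}

\section{Introduction}

In public decision problems with unrestricted quasi-linear preferences,
a dominant-strategy mechanism cannot be efficient, protect everyone's
status quo utility, and avoid a deficit. A designer who knows something
about the realized preferences can do better. \citet{Nakamura} asks how
much must be known. He describes information by a family of sets covering
the preference domain: the designer learns one set containing the true
profile and chooses a mechanism accordingly.

His two theorems answer this question in terms of maximal social surplus.
Their statements are parallel, but their proofs are not. When money may
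be discarded, he argues directly from incentive constraints. When
transfers must sum to zero, he invokes the classification of
strategy-proof mechanisms by \citet{Roberts}. This paper shows that the
classification is unnecessary and that both theorems have a common
elementary proof.

\subsection{Main results}

Theorems~\ref{thm1} and~\ref{thm2} are Nakamura's Theorems~1 and~2, under
his hypotheses. In particular, rules may be multivalued and mechanisms
may be indirect.

The proof starts from the fact that each individual faces a
\emph{threshold}, determined by the others' valuations. The status quo is
abandoned when surplus exceeds the threshold, and the individual's
utility is the excess. Necessity and minimality then reduce to computing
one number. Under \emph{budget feasibility}, two inequalities determine
it. Under \emph{budget balancedness}, the budget determines the sum of
the thresholds at a suitable profile, and three further profiles show
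that the terms of this sum are equal. No outside theorem is used.

\subsection{Related literature}

The closest work is \citet{Nakamura}, which contains the only earlier
proof of which we are aware. The model and theorems are his. We also
retain his revelation argument, his use of the two ends of the surplus
interval in Theorem~\ref{thm1}, and, apart from a small change in
tie-breaking, his implementing mechanisms and his argument that false
reports are not dominant. These mechanisms use the transfers of
\citet{Groves}. For Theorem~\ref{thm1}, therefore, we shorten an argument
that was already elementary. The main gain is in Theorem~\ref{thm2},
where he uses Roberts' theorem in the form given by \citet{CMT}, together
with the payoff equivalence theorem of \citet{CO}.

Simpler or alternative proofs of Roberts' theorem are given by
\citet{LMN}, \citet{DN}, and \citet{MS}. Substituting one of them into
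Nakamura's argument would still require deriving an affine objective and
then identifying its weights, its constants, and the transfers. Our proof
never derives such an objective. It shares with \citet{DN} the idea of
examining how the prices facing one individual depend on another's report.

The threshold lemma combines two familiar devices: the taxation
principle, which views a strategy-proof mechanism as a menu
\citep[see, e.g.,][]{Hammond}, and the comparison of nearly tied
alternatives used by \citet{GL} to characterize Groves transfers.

Section~\ref{model} sets out the model. Sections~\ref{feas}
and~\ref{bal} treat the two budget requirements, and Section~\ref{conc}
concludes. The theorems are proved in
Appendices~\ref{appA}--\ref{appC}.

\section{The model}\label{model}

\subsection{Preliminaries}

There are $n\geq2$ individuals and a finite set $A$ of at least two
alternatives, one of which is the status quo $\phi$. Valuations belong to
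$V\equiv\{w\in\mathbb R^A:w(\phi)=0\}$. An outcome
$(a,p)\in A\times\mathbb R^n$ gives utility $v_i(a)+p_i$ to individual
$i$ with valuation $v_i$. For $v\in V^n$, put
\[
W_v\equiv\sum_{j=1}^n v_j,\qquad S(v)\equiv\max_{b\in A}W_v(b)\geq0,
\]
and let $V_0\equiv\{v\in V^n:S(v)=0\}$. For $b\neq\phi$, we write
$\1_b\in V$ for the indicator of $b$. We will often use the fact that,
for fixed $v_{-i}$, the sum $W_v$ ranges over all of $V$ as $v_i$ varies.

A \emph{rule} $F$ assigns a nonempty set of outcomes to every $v\in V^n$.
Each of the following axioms is required for all $v$ and all
$(a,p)\in F(v)$.
\begin{itemize}
\item \emph{Efficiency}: $W_v(a)=S(v)$.
\item \emph{Individual rationality}: $v_i(a)+p_i\geq0$ for all $i$.
\item \emph{Budget feasibility}: $\sum_i p_i\leq0$.
\item \emph{Budget balancedness}: $\sum_i p_i=0$.
\end{itemize}
Given \emph{efficiency}, the last two axioms say that total utility is at
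most $S(v)$ and exactly $S(v)$, respectively.

A \emph{mechanism} $M$ consists of a strategy set for each individual and
a map from strategy profiles to outcomes. A strategy is \emph{dominant}
at $v_i$ if, under $v_i$, it is a best reply to every strategy profile of
the others. Let $O(M,v)$ be the set of outcomes that can result when each
$i$ plays a strategy dominant at $v_i$.

\subsection{Domain-contingent implementation}

A \emph{domain cover} is a family $\{D^\lambda\}_{\lambda\in\Lambda}$ of
nonempty sets whose union is $V^n$. The label $\lambda$ is \emph{valid}
at the profiles in $D^\lambda$.

\begin{definition}\label{impl}
A rule $F$ is \emph{implementable under} $\{D^\lambda\}$ if there are
mechanisms $\{M^\lambda\}$ such that $O(M^\lambda,v)\neq\emptyset$
whenever $v\in D^\lambda$, and
\[
F(v)=\bigcup_{\lambda:\,v\in D^\lambda}O(M^\lambda,v)
\qquad\text{for all }v\in V^n.
\]
\end{definition}

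A cover $\{D^\lambda\}$ is \emph{strictly coarser} than a cover
$\{C^\kappa\}$ if every $C^\kappa$ lies in some $D^{\lambda(\kappa)}$,
with at least one inclusion proper.

\section{Efficiency, individual rationality, and budget feasibility}
\label{feas}

For $r>0$, let
\[
\tau_r\equiv\frac{n-1}{n}\,r,\qquad
D^r\equiv V_0\cup\{v\in V^n:\tau_r\leq S(v)\leq r\}.
\]
The family $\{D^r\}_{r>0}$ is the \emph{interval cover}.

\subsection{Quasi-equal-division rules}

\begin{definition}
An efficient rule $F$ is a \emph{quasi-equal-division rule} if
$F(v)=\{(\phi,0)\}$ on $V_0$ and, at every $v$, each outcome in $F(v)$
gives all individuals a common utility, and the set of these common
utilities is $[0,S(v)/n]$.
\end{definition}

Such a rule is individually rational and budget feasible. To sort its
outcomes by label, define $E^r(v)$ for $v\in D^r$ as follows. If
$S(v)=0$, let $E^r(v)\equiv\{(\phi,0)\}$. Otherwise, let $E^r(v)$ consist
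of the efficient outcomes giving everyone utility $S(v)-\tau_r$.

\begin{obs}\label{obs1}
A rule $F$ is a quasi-equal-division rule if and only if, at every $v$,
\begin{equation}\label{split}
F(v)\subseteq\bigcup_r E^r(v)
\quad\text{and}\quad
F(v)\cap E^r(v)\neq\emptyset\ \text{ for each }r,
\end{equation}
where $r$ ranges over the labels valid at $v$.
\end{obs}

\begin{proof}
On $V_0$, \eqref{split} says that $F(v)=\{(\phi,0)\}$. Elsewhere, the
valid labels form the interval $[S(v),\frac{n}{n-1}S(v)]$, which
$r\mapsto S(v)-\tau_r$ maps onto $[0,S(v)/n]$.
\end{proof}

\subsection{An implementing family of mechanisms}

One construction gives the ``if'' direction of both theorems.

\begin{proposition}\label{prop}
Let $r>0$ and $B\subseteq D^r$, and let
$\emptyset\neq G(v)\subseteq E^r(v)$ for each $v\in B$. Then some
mechanism $M$ satisfies $O(M,v)=G(v)$ for all $v\in B$.
\end{proposition}

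\begin{proof}
Put $k(\phi)=0$ and $k(b)=\tau_r$ for $b\neq\phi$. For $v\in D^r$, every
$(a,p)\in E^r(v)$ satisfies
\begin{equation}\label{groves}
a\text{ maximizes }W_v-k,\qquad
p_i=\sum_{j\neq i}v_j(a)-k(a)\ \text{ for all }i.
\end{equation}
For $v\notin B$, let $G(v)$ be the set of all outcomes satisfying
\eqref{groves}. In $M$, everyone reports a valuation, and individual~1
also names an alternative. Given reports $v$, the outcome is the element
of $G(v)$ with the named alternative if there is one, and a fixed element
of $G(v)$ otherwise.

Suppose that $i$ has valuation $v_i$ and the others report $v_{-i}$.
Whatever her strategy, her utility is $W_v(a)-k(a)$, where $a$ is the
selected alternative. By \eqref{groves}, every strategy that reports
$v_i$ is dominant.

Now consider a report $v_i'$ with $v_i'(b)\neq v_i(b)$ for some $b$,
necessarily different from $\phi$. Let the others' reports sum to
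$\tau_r-\frac12(v_i(b)+v_i'(b))$ at $b$, and to less than
$-\max\{v_i(c),v_i'(c)\}$ at every $c\notin\{\phi,b\}$. The unique
maximizer in \eqref{groves} is then $b$ under one of $v_i,v_i'$ and
$\phi$ under the other. Thus reporting $v_i'$ is strictly worse.

The dominant strategies are therefore exactly those with truthful
reports. Varying the named alternative gives $O(M,v)=G(v)$.
\end{proof}

\subsection{Characterization}

\begin{theorem}[\citealp{Nakamura}]\label{thm1}
Consider the class of efficient, individually rational, and budget
feasible rules.
\begin{itemize}
\item[(i)] Its members implementable under the interval cover are exactly
the quasi-equal-division rules.
\item[(ii)] None of its members is implementable under a cover strictly
coarser than the interval cover.
\end{itemize}
\end{theorem}

The intuition is as follows. Under label $r$, the status quo must be
abandoned at surplus $\tau_r$, so no threshold exceeds $\tau_r$. At
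surplus $r$, avoiding a deficit requires the thresholds to average at
least $\tau_r$. Hence all of them equal $\tau_r$. The mechanism is then
inefficient at every positive surplus below $\tau_r$ and runs a deficit
at every surplus above $r$.

\section{Efficiency, individual rationality, and budget balancedness}
\label{bal}

The \emph{surplus-level cover} $\{C^r\}_{r>0}$ is given by
\[
C^r\equiv V_0\cup\{v\in V^n:S(v)=r\}\subseteq D^r.
\]

\subsection{Equal-division rules}

\begin{definition}
An efficient rule $F$ is an \emph{equal-division rule} if
$F(v)=\{(\phi,0)\}$ on $V_0$ and, at every $v$, each outcome in $F(v)$
gives everyone utility $S(v)/n$.
\end{definition}

Such a rule is individually rational and budget balanced. When $S(v)>0$,
the only valid label is $r=S(v)$, and then $S(v)-\tau_r=S(v)/n$. This
gives the counterpart of Observation~\ref{obs1}.

\begin{obs}\label{obs2}
A rule is an equal-division rule if and only if \eqref{split} holds at
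every $v$, with $r$ ranging over the labels such that $v\in C^r$.
\end{obs}

\subsection{Characterization}

\begin{theorem}[\citealp{Nakamura}]\label{thm2}
Let $|A|\geq3$, and consider the class of efficient, individually
rational, and budget balanced rules.
\begin{itemize}
\item[(i)] Its members implementable under the surplus-level cover are
exactly the equal-division rules.
\item[(ii)] None of its members is implementable under a cover strictly
coarser than the surplus-level cover.
\end{itemize}
\end{theorem}

At surplus $r$, the thresholds now average exactly $\tau_r$, but
\emph{efficiency} at surplus $\tau_r$ is no longer available to bound
each of them. We use a different property: once the status quo is
abandoned, a unilateral change that raises surplus cannot restore it.
If $i$'s threshold were below $j$'s, two such changes would lead from a
profile above the former to a profile below the latter, where the status
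quo must be kept. Constructing this path takes two alternatives besides
the status quo.

\begin{remark*}
The assumption $|A|\geq3$ cannot be dropped. Let $n=2$ and
$A=\{\phi,b\}$. Under label $r$, ask for the two valuations $x,y$ of $b$,
and choose $b$ exactly when
\[
H(x,y)\equiv x+y-\frac r2-\frac r4\sin\frac{\pi(x-y)}{r}\geq0 .
\]
In each variable, $H$ is an increasing bijection of $\mathbb R$. If $b$
is chosen, each individual pays the value of her own report at which $H$
would vanish. Otherwise, nobody pays. Her price ranges over $\mathbb R$
as the other's report varies, so truth-telling is her only dominant
strategy, and it gives her nonnegative utility. The mechanism chooses
$\phi$ when $x+y\leq0$ and $b$ when $x+y=r$. In the latter case,
$H(x,-q)=-H(q,y)$ for all $q$, so the two prices sum to zero. The rule
implemented under $\{C^r\}$ thus satisfies all three axioms. Yet at
$(x,y)=(7r/8,r/8)$ the prices are $5r/8$ and $-5r/8$, and the utilities
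are $r/4$ and $3r/4$.
\end{remark*}

\section{Conclusion}\label{conc}

Both characterizations and both minimality results come from the same
fact: under label $r$, every threshold equals $\frac{n-1}{n}r$.
Nakamura's two corollaries on verifiable implementation follow as well.
In the mechanisms of Proposition~\ref{prop}, which require only
$|A|\geq2$, dominant strategies exist at every profile and reveal that
profile. Observed play therefore shows whether the label was valid.

\appendix
\numberwithin{equation}{section}
\bigskip
\begin{center}
{\Large\bf Appendix: Omitted proofs}
\end{center}

\section{Proof preliminaries: surplus thresholds}\label{appA}

Throughout this section, $F$ is an efficient, individually rational, and
budget feasible rule, implemented by $\{M^\lambda\}$ under a cover
$\{D^\lambda\}$. We fix $\lambda$ and $r>0$ such that
$C^r\subseteq D^\lambda$.

Since $n\geq2$, every valuation of every individual occurs in some
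profile in $V_0\subseteq D^\lambda$, and so has a dominant strategy in
$M^\lambda$. Choose one for each individual and each valuation. Let
$(a(v),p(v))$ be the resulting outcome at $v\in V^n$, and let
$U_i(v)\equiv v_i(a(v))+p_i(v)$. We call this map from profiles to
outcomes a \emph{selection}. By dominance, a selection is strategy-proof
on all of $V^n$: nobody gains by replacing her valuation with another.
Its outcome lies in $F(v)$ whenever $v\in D^\lambda$. Moreover, each
element of $O(M^\lambda,v)$ is the value at $v$ of some selection.

\begin{lemma}\label{threshold}
For every selection, every $i$, and every $v_{-i}$, there is a threshold
$t_i(v_{-i})\in[0,r]$ such that, for all $v_i\in V$,
\begin{align}
a(v)=\phi\ &\Longrightarrow\ S(v)\leq t_i(v_{-i})
\ \text{ and }\ U_i(v)=0,\label{stay}\\
a(v)\neq\phi\ &\Longrightarrow\ S(v)\geq t_i(v_{-i})
\ \text{ and }\ U_i(v)=S(v)-t_i(v_{-i}).\label{move}
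\end{align}
\end{lemma}

\begin{proof}
Fix $i$ and $v_{-i}$, and index $i$'s valuations by $w=W_v\in V$. By
\emph{efficiency} on $C^r$, she can obtain every alternative:
$b\neq\phi$ with $w=r\1_b$, and $\phi$ with any $w$ that is negative off
$\phi$. By strategy-proofness, valuations leading to the same alternative
$b$ give her the same transfer. Write it as
$\sum_{j\neq i}v_j(b)-t(b)$. Strategy-proofness now says that
\begin{equation}\label{menu}
a(v)\text{ maximizes }w-t\text{ over }A,
\text{ and the maximum is }U_i(v).
\end{equation}

On $V_0$, utilities are nonnegative and sum to at most zero, so they all
vanish. Taking $w$ negative off $\phi$ thus gives $t(\phi)=0$, and taking
$w=0$ gives $t\geq0$. For $b\neq\phi$, \emph{individual rationality} at
$w=r\1_b$ gives $t(b)\leq r$.

Let $b,c\neq\phi$ be distinct and let $\varepsilon>0$. At
$w=r\1_b+(r-\varepsilon)\1_c$, the profile is in $C^r$ and
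\emph{efficiency} selects $b$. By \eqref{menu},
$t(b)\leq t(c)+\varepsilon$. Since $b$, $c$, and $\varepsilon$ are
arbitrary, $t$ is constant on $A\setminus\{\phi\}$. Call its value there
$t_i(v_{-i})$.

If $a(v)=\phi$, then \eqref{menu} gives $U_i(v)=0$ and
$w\leq t\leq t_i(v_{-i})$, which proves \eqref{stay}. If $a(v)\neq\phi$,
then $a(v)$ maximizes $w$ on $A\setminus\{\phi\}$, and
$w(a(v))\geq t_i(v_{-i})\geq0$. Hence $w(a(v))=S(v)$, and \eqref{move}
follows.
\end{proof}

\begin{lemma}\label{finish}
Suppose that all thresholds of all selections equal $\tau_r$. Then
$D^\lambda\subseteq D^r$, and $O(M^\lambda,v)\subseteq E^r(v)$ for all
$v\in D^\lambda$. If $F$ is budget balanced, then also $D^\lambda=C^r$.
\end{lemma}

\begin{proof}
Take any $v\in D^\lambda$ and any selection. If $S(v)=0$, then
$S(v)<\tau_r$, and Lemma~\ref{threshold} gives the outcome $(\phi,0)$.
If $S(v)>0$, the outcome is efficient, so $a(v)\neq\phi$. By
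\eqref{move}, $S(v)\geq\tau_r$ and everyone obtains $S(v)-\tau_r$.
Therefore
\[
\sum_{i=1}^n p_i(v)=n\bigl(S(v)-\tau_r\bigr)-S(v)=(n-1)\bigl(S(v)-r\bigr).
\]
Thus \emph{budget feasibility} gives $S(v)\leq r$, and \emph{budget
balancedness} gives $S(v)=r$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{appB}

{\bf ``If'' direction of (i).}
Let $F$ be a quasi-equal-division rule. For each $r$, apply
Proposition~\ref{prop} with $B=D^r$ and $G(v)=F(v)\cap E^r(v)$. By
Observation~\ref{obs1}, these sets are nonempty and their union over the
valid labels is $F(v)$. Hence $F$ is implementable.

\medskip\noindent
{\bf ``Only if'' direction of (i), and statement (ii).}
In the setting of Appendix~\ref{appA}, suppose that
$D^r\subseteq D^\lambda$, and fix a selection. Any $v_{-i}$ can be
completed to a profile of surplus $\tau_r$, where \emph{efficiency}
excludes $\phi$. By \eqref{move}, every threshold is at most $\tau_r$.
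Any $v_{-i}$ can also be completed to a profile $v$ of surplus $r$, where
\eqref{move} and \emph{budget feasibility} give
\[
\sum_{j=1}^n\bigl(r-t_j(v_{-j})\bigr)\leq r,
\qquad\text{that is,}\qquad
\sum_{j=1}^n t_j(v_{-j})\geq n\tau_r.
\]
Hence $t_i(v_{-i})=\tau_r$, and Lemma~\ref{finish} applies.

The lemma rules out $D^r\subsetneq D^\lambda$, which proves (ii). For the
interval cover itself, it gives $O(M^r,v)\subseteq E^r(v)$ for every
valid $r$. Definition~\ref{impl} then yields \eqref{split}, and
Observation~\ref{obs1} completes (i).\hfill$\square$

\section{Proof of Theorem~\ref{thm2}}\label{appC}

{\bf ``If'' direction of (i).}
Let $F$ be an equal-division rule. For each $r$, apply
Proposition~\ref{prop} with $B=C^r$ and $G(v)=F(v)\cap E^r(v)$. By
Observation~\ref{obs2}, the resulting mechanisms implement $F$.

\medskip\noindent
{\bf ``Only if'' direction of (i), and statement (ii).}
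In the setting of Appendix~\ref{appA}, suppose that $F$ is budget
balanced. Fix a selection and distinct alternatives $b,c\neq\phi$. Let
$v$ be any profile with $W_v=r\1_b$. Then $a(v)=b$, and \eqref{move} and
\emph{budget balancedness} give
\begin{equation}\label{sum}
\sum_{j=1}^n t_j(v_{-j})=n\tau_r.
\end{equation}

We claim that the terms of this sum are equal. Otherwise, there are
individuals $i\neq j$ and numbers $x,y,z$ with
\[
0\leq t_i(v_{-i})<x<y<z<t_j(v_{-j})\leq r.
\]
Define
\[
v_i'\equiv v_i-r\1_b+x\1_c,\qquad
v_j'\equiv v_j+(z-r)\1_b+(y-x)\1_c.
\]
Keeping all other valuations as in $v$, consider the following profiles.
At each of them, the total valuation is zero outside $\{b,c\}$.
\[
\begin{array}{c|cc|cc|c}
\text{profile} & i & j & \text{total at }b & \text{total at }c
& \text{surplus}\\ \hline
v^1 & v_i' & v_j  & 0   & x   & x\\
v^2 & v_i' & v_j' & z-r & y   & y\\
v^3 & v_i  & v_j' & z   & y-x & z
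\end{array}
\]
Apply Lemma~\ref{threshold} to them in turn.
\begin{itemize}
\item Since $t_i(v^1_{-i})=t_i(v_{-i})<x$, we have $a(v^1)\neq\phi$.
\item Hence $t_j(v^2_{-j})=t_j(v^1_{-j})\leq x<y$, so $a(v^2)\neq\phi$.
\item Hence $t_i(v^3_{-i})=t_i(v^2_{-i})\leq y<z$, so $a(v^3)\neq\phi$.
\end{itemize}
It follows that $t_j(v_{-j})=t_j(v^3_{-j})\leq z$, contrary to the choice
of $z$. This proves the claim, so every term in \eqref{sum} equals
$\tau_r$. For any individual $i$, any $v_{-i}$ can be completed to a
profile with $W_v=r\1_b$. Thus all thresholds equal $\tau_r$, and
Lemma~\ref{finish} applies.

The lemma rules out $C^r\subsetneq D^\lambda$, which proves (ii). For the
surplus-level cover itself, it gives $O(M^r,v)\subseteq E^r(v)$ for every
valid $r$. Definition~\ref{impl} then yields \eqref{split}, and
Observation~\ref{obs2} completes (i).\hfill$\square$

\end{document}
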